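\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}\def\FF{\mathbb{F}}\def\TT{\mathbb{T}}
\def\B{\mathfrak{B}}\def\KK{\mathfrak{K}}\def\M{\mathfrak{M}}
\def\H{\mathcal{H}}\def\A{\mathcal{A}}\def\G{\mathcal{G}}
\def\J{\mathcal{J}}\def\Q{\mathcal{Q}}\def\L{\mathcal{L}}
\def\bH{\mathbf{H}}\def\bP{\mathbf{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}

\begin{document}

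\title{Roe and Quasi-Local Algebras with Different $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been an open problem whether the inclusion of the Roe algebra of a bounded geometry space into its quasi-local algebra is always an isomorphism on $K$-theory. A counterexample was known only for the uniform algebras, where Li, Zhang and Zhu showed that surjectivity fails for expanders of logarithmic girth.

We prove three results. (1) There is a sequence of expander graphs for which the map on $K_0$ is neither injective nor surjective, even rationally, for both the ordinary and the uniform algebras. (2) For the uniform algebras, surjectivity fails for \emph{every} sequence of asymptotic expanders, with no condition on girth. (3) For the ordinary algebras, there are expanders of logarithmic girth for which the map on $K_0$ is surjective.
\end{abstract}

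\maketitle

\section{Introduction}

The Roe algebra of a metric space is generated by locally compact operators which move supports by a bounded amount, and its $K$-theory receives the higher indices of elliptic differential operators \cite{Roe88,Roe03}. Operators with this property only up to an arbitrarily small error form the quasi-local algebra, whose $K$-theory does the same for pseudo-differential operators \cite{Eng14}.

For a discrete metric space $X$ of bounded geometry and a non-zero separable Hilbert space $\H_0$, we write the inclusion of the first algebra into the second as
\[
\iota: C^*(X;\H_0)\hookrightarrow C^*_q(X;\H_0).
\]
For infinite-dimensional $\H_0$ these are the \emph{ordinary} algebras $C^*(X)\subseteq C^*_q(X)$, and for $\H_0=\CC$ they are the \emph{uniform} algebras $C^*_u(X)\subseteq C^*_{uq}(X)$. Comparing the two index theories leads to the following (see \cite[Question 1.1]{LZZ26}).

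\begin{question}\label{ques}
Is $\iota_*$ always an isomorphism on $K$-theory?
\end{question}

The comparison of the algebras themselves is complete. \v{S}pakula and Zhang \cite{SZ20} proved that they agree under Property A, Ozawa \cite{Oza25} separated them using expanders, and Fu, Li and Zhang \cite{FLZ26} showed that they agree only under Property A.

Much less is known about $K$-theory. Li, Zhang and Zhu \cite[Theorem D]{LZZ26} proved that $K_0(C^*_u(X))\to K_0(C^*_{uq}(X))$ is not surjective when $X$ is a coarse disjoint union of expander graphs with $\girth(X_n)\geq\gamma\log|X_n|$. They left open whether the same holds for the ordinary algebras, and whether injectivity can ever fail. Their obstruction is an upper bound on the ranks of ghost classes, which disappears when $\H_0$ is infinite-dimensional. The ordinary case of Question~\ref{ques} is still recorded as open in \cite{FLZ26}.

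We answer these questions. Our results come in two parts.

\subsection{Failure of injectivity and of surjectivity}

The main result is the following, where \emph{large girth} means that the girths tend to infinity.

\begin{introthm}\label{thm:main}
There is a sequence of expander graphs with large girth whose coarse disjoint union $X$ has the following property. For every non-zero separable Hilbert space $\H_0$, the kernel and the cokernel of
\[
\iota_*:K_0(C^*(X;\H_0))\longrightarrow K_0(C^*_q(X;\H_0))
\]
both contain a free abelian group of rank $2^{\aleph_0}$.
\end{introthm}

For the ordinary algebras, the same happens on $K_1$ for $X\times\ZZ$ (Corollary~\ref{cor:K1}).

Let us describe the proof. Starting from random walks on finite abelian groups $\Lambda^N$ with $N\to\infty$, we build Schreier graphs of a free group whose Roe algebra contains the transition operator $\bH$ as a ghost. Concentration of measure on $\Lambda^N$ allows us to twist the Roe algebra by certain representations $\pi_t$ of the free group, and the twist sends $\bH$ to $t\bH$. This constrains the $K$-theory of the Roe algebra. In contrast, any operator which is dominated by $\bH$ in a weak sense is quasi-local.

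For a walk on a hypercube, one twist distinguishes two spectral projections of $\bH$ which are equivalent in the quasi-local algebra. For the heat flow on a torus, all $t\in[0,1]$ are available, and the resulting homotopy kills the ghost classes of the Roe algebra modulo compacts. However, a dimension-free estimate (Proposition~\ref{prop:Dirac}) shows that the Dirac operator of the torus gives a quasi-local ghost class of index $\pm1$.

Several ingredients come from earlier work. The representations $\pi_t$ are a version of the classical deformation in \cite{Haa79,Cun83,JV84,PS86}, and twisting by the regular representation is Higson's lifting technique (see \cite{WY12}). Nishikawa \cite{Nis26} sparsified a noise operator to place the projection onto linear functions in the universal Roe algebra, and our hypercube projections rest on the same principle. Voltage covers of expanders and Bott elements also occur in recent work of OpenAI on assembly maps, as described in \cite{Xie26}. Finally, we use the quotient isomorphism theorem of \cite{LZZ26}.

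\subsection{Which expanders obstruct surjectivity?}

In the uniform case they all do. This removes the girth hypothesis from \cite[Theorem D]{LZZ26}.

\begin{introthm}\label{thm:uniform}
Let $X$ be the coarse disjoint union of any sequence of asymptotic expanders. Then the cokernel of $\iota_*:K_0(C^*_u(X))\to K_0(C^*_{uq}(X))$ contains a free abelian group of rank $2^{\aleph_0}$.
\end{introthm}

The classes are the random projections of \cite{Oza25,LZZ26}, with density tending to zero very slowly. We detect them by a conditional expectation in a tracial ultraproduct, which takes the place of the covering trees.

In the ordinary case the answer depends on the expander. In particular, the ordinary analogue of \cite[Theorem D]{LZZ26} is false.

\begin{introthm}\label{thm:surj}
There are $\gamma>0$ and a sequence of expander graphs with $\girth(X_n)\geq\gamma\log|X_n|$ whose coarse disjoint union $X$ has the property that $\iota_*:K_0(C^*(X))\to K_0(C^*_q(X))$ is surjective.
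\end{introthm}

We do not settle Question~\ref{ques} for spaces which coarsely embed into Hilbert space. See \cite[Theorem G]{LZZ26} and \cite{LZZ26b} for results in that setting.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation. The graphs are constructed in Section~\ref{sec:graphs} and the twists in Section~\ref{sec:twist}. Theorems~\ref{thm:main}, \ref{thm:uniform} and \ref{thm:surj} are proved in Sections~\ref{sec:main}, \ref{sec:uniform} and \ref{sec:surj}, respectively. The last two sections depend only on Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a discrete metric space of bounded geometry, and view $T\in\B(\ell^2(X;\H_0))$ as a matrix with entries $T_{x,y}\in\B(\H_0)$. It has \emph{propagation} at most $R$ if $T_{x,y}=0$ whenever $d(x,y)>R$. It is \emph{locally compact} if its entries are compact, and a \emph{ghost} if $\|T_{x,y}\|\to0$ as $(x,y)\to\infty$. It is \emph{$(\varepsilon,R)$-quasi-local} if $\|\chi_AT\chi_B\|<\varepsilon$ whenever $d(A,B)>R$, and \emph{quasi-local} if every $\varepsilon>0$ admits such an $R$. The algebra $C^*(X;\H_0)$ is the closure of the locally compact operators of finite propagation, while $C^*_q(X;\H_0)$ consists of the locally compact quasi-local operators.

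Suppose that $X=\bigsqcup_nX_n$ is a \emph{coarse disjoint union} of finite spaces, so that $d(X_n,X\setminus X_n)\to\infty$. An element of $C^*_q(X;\H_0)$ differs from its block-diagonal part by a compact operator (see \cite[Lemma 3.14]{BCZ23} and \cite[Section 7]{LZZ26}). Hence, writing $\KK$ for the compact operators, we have
\[
\A:=C^*(X;\H_0)/\KK\ \subseteq\ \A_q:=C^*_q(X;\H_0)/\KK\ \subseteq\ \Q:=\frac{\prod_n\KK(\ell^2(X_n;\H_0))}{\bigoplus_n\KK(\ell^2(X_n;\H_0))}.
\]
We write elements of $\Q$ as $[T_n]$, and denote the images of the ghost ideals by $\G\subseteq\A$ and $\G_q\subseteq\A_q$. Block-ranks define a homomorphism $\rank:K_0(\Q)\to\prod_n\ZZ/\bigoplus_n\ZZ$.

Let $\bar\iota_*:K_0(\A)\to K_0(\A_q)$ be induced by the inclusion. Cutting down to the blocks indexed by $I\subseteq\NN$ gives an endomorphism $z\mapsto z_I$ of the kernel and of the cokernel of $\bar\iota_*$. We call $z$ \emph{persistent} if $z_I$ has infinite order for every infinite $I$.

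\begin{lem}\label{lem:reduce}
On $K_0$, the maps $\iota_*$ and $\bar\iota_*$ have isomorphic cokernels. If the kernel (respectively, cokernel) of $\bar\iota_*$ has a persistent element, then the kernels (respectively, cokernels) of both maps contain a free abelian group of rank $2^{\aleph_0}$.
\end{lem}

\begin{proof}
Since $K_1(\KK)=0$, passing to $\A$ and $\A_q$ divides each $K_0$-group by the subgroup generated by a rank-one projection. So the cokernels agree, and $\ker\iota_*$ maps onto $\ker\bar\iota_*$. If $z$ is persistent, let $I$ run through a continuum of infinite sets with finite pairwise intersections. Then $(z_I)_I=z_I$ and $(z_I)_J=0$ for $J\neq I$, so the $z_I$ are linearly independent.
\end{proof}

\begin{prop}[{\cite[Theorem E]{LZZ26}}]\label{prop:quotient}
If $X$ is a coarse disjoint union of finite graphs with bounded valency and large girth, then $\A/\G\to\A_q/\G_q$ is an isomorphism.
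\end{prop}

By \cite{LNSZ21}, finite metric spaces $X_n$ of uniformly bounded geometry with $|X_n|\to\infty$ are \emph{asymptotic expanders} precisely when
\begin{equation}\label{eq:asymp}
\lim_{R\to\infty}\sup\left\{\frac{|A||B|}{|X_n|^2}:n\in\NN,\ A,B\subseteq X_n,\ d(A,B)>R\right\}=0.
\end{equation}
Expander graphs are examples. Let $\J\subseteq\Q$ consist of those $[T_n]$ for which $\|T_n\chi_{F_n}\|+\|\chi_{F_n}T_n\|\to0$ whenever $F_n\subseteq X_n$ and $|F_n|/|X_n|\to0$. The next observation underlies \cite[Theorem B]{Oza25}.

\begin{lem}\label{lem:J}
For a sequence of asymptotic expanders, $\J\subseteq\G_q$.
\end{lem}

\begin{proof}
Let $[T_n]\in\J$. Taking singletons for $F_n$ shows that $\bigoplus_nT_n$ is a ghost. If it were not quasi-local, then along a subsequence there would be $A_n,B_n\subseteq X_n$ with $d(A_n,B_n)\to\infty$ and $\inf_n\|\chi_{A_n}T_n\chi_{B_n}\|>0$. By \eqref{eq:asymp} the smaller of $A_n,B_n$ has size $o(|X_n|)$, a contradiction.
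\end{proof}

\section{Graphs carrying a prescribed random walk}\label{sec:graphs}

Let $\FF$ be the free group on $a,b$, and put $b_j:=a^{-j}ba^j$. For $g\in\FF$, let $|g|$ be its word length and $|g|_b$ the number of letters $b^{\pm1}$ in its reduced word.

For $n\geq3$, put $N:=N_n:=2n^6\cdot3^{5^n}$. Suppose we are given a finite abelian group $\Lambda$, a symmetric probability measure $\mu$ on $\Lambda$, and a set $\Xi$ of at most $n$ characters of $\Lambda$. Set
\[
M:=\Lambda^N,\qquad \nu:=\mu^{\otimes N},\qquad t_\xi:=\int\xi\,d\mu\in[-1,1],
\]
and let $H$ be convolution by $\nu$ on $\ell^2(M)$.

\begin{prop}\label{prop:graphs}
There are a finite set $Z$ with $|Z|\geq n$ and an action of $\FF$ on $X_n:=M\times Z\times\ZZ/n$ with the following properties.
\begin{enumerate}
\item No $g\neq1$ with $|g|<n$ has a fixed point.
\item For each $\xi\in\Xi$ there are unit vectors $\psi_x\in\CC^N$, $x\in X_n$, such that
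\[
\big|\langle\psi_{gx},\psi_x\rangle-t_\xi^{|g|_b}\big|\leq1/n\quad\text{for all }x\in X_n\text{ and }|g|<n.
\]
\item Let $u_g$ be the permutation unitaries, $e$ the characteristic function of $M\times Z\times\{0\}$, and $V:\ell^2(M)\to\ell^2(X_n)$ the isometry $V\delta_h:=|Z|^{-1/2}\sum_z\delta_{(h,z,0)}$. Then
\[
\Big\|\frac1{2m}\sum_{j=0}^{m-1}(u_{b_j}+u_{b_j}^*)e-VHV^*\Big\|\leq50m^{-1/6}\quad\text{for }1\leq m\leq n.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the base graph.} Let $P$ be the projection onto the constants in $\ell^2(Z)$. Every sufficiently large finite set $Z$ has permutations $\tau_j$, $j\in\ZZ/n$, such that no non-trivial reduced word of length less than $n$ in them has a fixed point, and
\begin{equation}\label{eq:Friedman}
\|A_m-P\|\leq2m^{-1/2}\quad\text{for }A_m:=\frac1{2m}\sum_{j=0}^{m-1}(\tau_j+\tau_j^{-1})\text{ and }1\leq m\leq n.
\end{equation}
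Indeed, take independent uniform permutations and let $|Z|\to\infty$. The numbers of cycles of each length below $n$ in their Schreier graph converge to independent Poisson variables \cite{DJPP13}, so the first condition holds with probability bounded away from zero. By Friedman's theorem \cite{Fri08}, for fixed $m\geq2$ and $\varepsilon>0$ we have $\|A_m-P\|\leq\sqrt{2m-1}/m+\varepsilon$ with probability tending to one. The case $m=1$ is trivial.

Fix such a $Z$ with $|Z|\geq n$ and $4n|M|4^{|Z|}\exp(-2|Z|)<1/2$. Put $Y:=Z\times\ZZ/n$. Given a function $c:Y\to M$, define
\[
a(h,z,j):=(h,z,j+1),\qquad b(h,z,j):=(h+c(z,j),\tau_jz,j).
\]
This covers an action on $Y$. Suppose that $g\neq1$ has length less than $n$ and fixes a point of $Y$. Its total $a$-exponent is then zero, so it is a reduced word of length less than $n$ in elements $b_i$ whose indices differ by less than $n$. On the relevant copy of $Z$ it therefore acts as a non-trivial reduced word in the $\tau_j$, a contradiction. Thus (1) holds already on $Y$.

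\emph{Step 2: the choice of $c$.} For $\xi\in\Xi$ and $h\in M$, set $\phi_\xi(h):=\frac1N\sum_i\xi(h_i)$. Call a non-zero $\sigma:Y\to\{0,\pm1\}$ \emph{short} if its support has diameter at most $n$ in the Schreier graph of $Y$, and write $c(\sigma):=\sum_y\sigma(y)c(y)$. Each point lies in the support of at most $3^{5^n}$ short functions.

Order $Y$ and define $c(y)$ successively. Given the earlier values, call a value for $c(y)$ \emph{acceptable} if
\begin{equation}\label{eq:accept}
\big|\phi_\xi(c(\sigma))-t_\xi\,\phi_\xi\big(c(\sigma)-\sigma(y)c(y)\big)\big|\leq n^{-2}
\end{equation}
for all $\xi\in\Xi$ and all short $\sigma$ whose support has largest element $y$. For fixed $h$ and a random $k$ with law $\nu$, the variable $\phi_\xi(h\pm k)$ has mean $t_\xi\phi_\xi(h)$ and variance at most $1/N$. By Chebyshev's inequality, the unacceptable values have measure at most $n\cdot3^{5^n}\cdot n^4/N=1/(2n)$.

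Take independent $c'(y)$ with law $\nu$. Put $c(y):=c'(y)$ if this value is acceptable, and otherwise let $c(y)$ be the first acceptable value in a fixed ordering of $M$. By Markov's inequality, with probability at least $1/2$ the functions $c$ and $c'$ differ at no more than $|Z|$ points.

For $x=(h,z,j)$, let $\psi_x:=N^{-1/2}(\xi(h_i))_i$. By Step 1, a reduced word $g$ with $|g|<n$ traces a path in $Y$ without repeated vertices. So it changes $h$ by $c(\sigma)$, where $\sigma$ is zero or short and has support of size $|g|_b$. As $\langle\psi_{gx},\psi_x\rangle=\phi_\xi(c(\sigma))$, applying \eqref{eq:accept} $|g|_b$ times proves (2).

\emph{Step 3: the norm estimate.} We pass from a discrepancy bound to a spectral bound, in the spirit of \cite{BL06}. Note that $b_j(h,z,0)=(h+c(z,j),\tau_jz,0)$, and that $VHV^*=H\otimes P$ on the range of $e$. For a character $\theta$ of $M$, put
\[
U_j\delta_z:=\theta(c(z,j))\delta_{\tau_jz},\qquad E:=\frac1{2m}\sum_{j=0}^{m-1}(U_j+U_j^*)-\Big(\int\theta\,d\nu\Big)A_m.
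\]
By the Fourier transform on $M$ and \eqref{eq:Friedman}, it suffices to arrange that $\|E\|\leq44m^{-1/6}$ for all $\theta$ and $m$.

For $f,g:Z\to\{\pm1\}$, the number $\langle Ef,g\rangle$ is a sum of $m|Z|$ terms of modulus at most $2/m$, each depending on a single $c(z,j)$. With $c'$ in place of $c$, these terms are independent with mean zero. By Hoeffding's inequality for the real and imaginary parts, their sum then exceeds $6|Z|/\sqrt m$ in modulus with probability at most $4\exp(-2|Z|)$. There are $n|M|4^{|Z|}$ choices of $(m,\theta,f,g)$. So we can fix an outcome in which none of these events occurs and $c,c'$ differ at no more than $|Z|$ points.

Changing one value alters the sum by at most $2/m$, whence $|\langle Ef,g\rangle|\leq8|Z|/\sqrt m$. By convexity and splitting into real and imaginary parts,
\[
|\langle Ef,g\rangle|\leq32|Z|m^{-1/2}\|f\|_\infty\|g\|_\infty\quad\text{for all }f,g:Z\to\CC.
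\]
Write a unit vector $v$ as $v'+v''$, where $v'$ keeps the entries of modulus at most $m^{1/6}|Z|^{-1/2}$. The support of $v''$ has at most $m^{-1/3}|Z|$ points, so $\|P|v''|\|\leq m^{-1/6}$. The entries of $E$ are bounded in modulus by those of $2A_m$, so \eqref{eq:Friedman} gives $\|Ev''\|\leq6m^{-1/6}$. Splitting a second unit vector $w$ likewise and using $E=E^*$, we obtain
\[
|\langle Ev,w\rangle|\leq|\langle Ev',w'\rangle|+\|Ev''\|+\|Ew''\|\leq44m^{-1/6}.\qedhere
\]
\end{proof}

Now suppose that data $(\Lambda_n,\mu_n,\Xi_n)$ are given for all $n$ in an infinite set, and add a subscript $n$ to the objects above. The Schreier graphs $X_n$ are $4$-regular with girth at least $n$. We call the coarse disjoint union $X$ of all their connected components a \emph{voltage space}. It is also a coarse disjoint union of the subspaces $X_n$, and we use these as blocks. By (3),
\[
\bH:=[V_nH_nV_n^*]\in\A\quad\text{when }\H_0=\CC.
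\]
For general $\H_0$, we embed the algebras with coefficient $\CC$ in those with coefficient $\H_0$ by tensoring with a fixed rank-one projection. The operators $u_g$ and $V_n$ are instead tensored with the identity. We write $|\phi|$ for the pointwise norm of a vector-valued function $\phi$.

\begin{lem}\label{lem:dom}
Let $K_n$ be contractions on $\ell^2(M_n)$ with non-negative entries such that $[V_nK_nV_n^*]\in\A$. Let $T_n$ be compact operators on $\ell^2(M_n;\H_0)$ such that, for some $C$ independent of $n$,
\[
|\langle T_n\phi,\psi\rangle|^2\leq C\langle K_n|\phi|,|\psi|\rangle\quad\text{whenever }\|\phi\|,\|\psi\|\leq1.
\]
Then $[V_nT_nV_n^*]\in\G_q$.
\end{lem}

\begin{proof}
Since $|V_n^*\phi|\leq V_n^*|\phi|$, we have $\|\chi_AV_nT_nV_n^*\chi_B\|^2\leq C\|\chi_AV_nK_nV_n^*\chi_B\|$ for all $A,B\subseteq X_n$. This gives boundedness and quasi-locality. The entries of $V_nT_nV_n^*$ have norm at most $\sqrt C/|Z_n|$, which tends to zero.
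\end{proof}

\section{Twisting the Roe algebra}\label{sec:twist}

Throughout this section $X$ is a voltage space, and tensor products of $C^*$-algebras are minimal. Let $\A_0\subseteq\A$ be the image of the locally compact operators of finite propagation. By Proposition~\ref{prop:graphs}(1), each element of $\A_0$ is uniquely a finite sum $\sum_gf_gu_g$, where $f_g\in\A_0$ is represented by an operator of propagation zero. So a unitary representation $\pi$ of $\FF$ on $\H_\pi$ gives a $*$-homomorphism
\[
\Pi_\pi:\A_0\longrightarrow\A\otimes\B(\H_\pi),\qquad fu_g\mapsto fu_g\otimes\pi(g).
\]

\begin{lem}\label{lem:extend}
Suppose that $\pi$ has a cyclic unit vector $\zeta$, and that there are unit vectors $\psi_x$, $x\in X$, in a Hilbert space such that
\[
\lim_{n\to\infty}\max_{x\in X_n}\big|\langle\psi_{gx},\psi_x\rangle-\langle\pi(g)\zeta,\zeta\rangle\big|=0\quad\text{for each }g\in\FF.
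\]
Then $\Pi_\pi$ extends to a $*$-homomorphism on $\A$.
\end{lem}

\begin{proof}
Schur multiplication by $\langle\psi_x,\psi_y\rangle$ on each block defines a completely positive map $\Psi$ on $\Q$, with $\Psi(fu_g)=\langle\pi(g)\zeta,\zeta\rangle fu_g$. The algebra $\A\otimes\B(\H_\pi)$ acts faithfully on the Hilbert $\A$-module $\A\otimes\H_\pi$. The finite sums $\eta=\sum_i\Pi_\pi(x_i)(y_i\otimes\zeta)$ with $x_i,y_i\in\A_0$ are dense in this module, because $\Pi_\pi(fu_g)(u_g^*y\otimes\zeta)=fy\otimes\pi(g)\zeta$. For $T\in\A_0$, complete positivity gives
\begin{align*}
\langle\Pi_\pi(T)\eta,\Pi_\pi(T)\eta\rangle&=\sum_{i,j}y_i^*\Psi(x_i^*T^*Tx_j)y_j\\
&\leq\|T\|^2\sum_{i,j}y_i^*\Psi(x_i^*x_j)y_j=\|T\|^2\langle\eta,\eta\rangle.\qedhere
\end{align*}
\end{proof}

Taking $\psi_x=\delta_x$, the lemma applies to the regular representation $\lambda$ and gives $\Pi_\lambda:\A\to\A\otimes C^*_r(\FF)$. The $(g,h)$-entry of $\Pi_\lambda(T)$ is obtained from $T$ by keeping only the entries at the positions $(gh^{-1}x,x)$. This is clear on $\A_0$ and extends by continuity. Hence $\Pi_\lambda$ vanishes on $\G$. If $\pi$ is weakly contained in $\lambda$, then $\Pi_\pi=(\mathrm{id}\otimes\pi)\circ\Pi_\lambda$ also extends to $\A$ and vanishes on $\G$.

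We now recall the deformation of \cite{Cun83,JV84,PS86} in the form we need. The $b_j$, $j\in\ZZ$, freely generate a subgroup $\Gamma$ with $\FF=\Gamma\rtimes\langle a\rangle$, and the $\Gamma$-component of $g$ has length $|g|_b$ in these generators. For $t\in[0,1]$ put $t':=\sqrt{1-t^2}$. Define a unitary representation $\pi_t$ of $\FF$ on $\ell^2(\Gamma)$ by $\pi_t(a)\delta_v:=\delta_{ava^{-1}}$ and, for $s=b$,
\begin{equation}\label{eq:pit}
\begin{gathered}
\pi_t(s)\delta_1=t\delta_1+t'\delta_s,\qquad\pi_t(s)\delta_{s^{-1}}=t'\delta_1-t\delta_s,\\
\pi_t(s)\delta_v=\delta_{sv}\quad\text{for }v\neq1,s^{-1}.
\end{gathered}
\end{equation}
Then \eqref{eq:pit} holds for every $s=b_j^{\pm1}$. For a reduced word $s_1\cdots s_k$ in these letters, induction gives
\[
\pi_t(s_1\cdots s_k)\delta_1=t^k\delta_1+t'\sum_{i=1}^kt^{k-i}\delta_{s_1\cdots s_i}.
\]
Thus $\langle\pi_t(g)\delta_1,\delta_1\rangle=t^{|g|_b}$, and $\delta_1$ is cyclic when $t<1$.

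Call $t\in[0,1]$ \emph{admissible} if $t\in\{0,1\}$ or $t=\lim_nt_{\xi_n}$ for some $\xi_n\in\Xi_n$. Write $\Pi_t:=\Pi_{\pi_t}$, and let $p$ be the projection onto $\CC\delta_1$.

\begin{prop}\label{prop:twist}
For admissible $t$ the map $\Pi_t$ extends to $\A$, and the following hold.
\begin{enumerate}
\item For $T\in\A$, the difference $\Pi_t(T)-\Pi_0(T)$ lies in $\A\otimes\KK$ and is norm continuous in $t$.
\item For $T\in\G$, we have $\Pi_0(T)=0$ and $\Pi_1(T)=T\otimes p$.
\item $\Pi_t(\bH)=t\bH\otimes p$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0<t<1$, the extension exists by Lemma~\ref{lem:extend} and Proposition~\ref{prop:graphs}(2). The representation $\pi_0$ is the quasi-regular representation on $\FF/\langle a\rangle$, which is weakly contained in $\lambda$ as $\langle a\rangle$ is amenable.

For $t=1$ the vector $\delta_1$ is invariant. Identify $\delta_v$, $v\neq1$, with the edge of the Cayley tree of $\Gamma$ which ends at $v$ and points away from $1$, and $-\delta_v$ with the reversed edge. By \eqref{eq:pit}, $\pi_1$ acts on $\delta_1^\perp$ through the natural action of $\FF$ on the edges. The action on unoriented edges is simply transitive, so $\pi_1\cong1\oplus\lambda$. This gives the extensions for $t=0,1$ and proves (2).

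For each $g$, the operator $\pi_t(g)-\pi_0(g)$ has finite rank and is norm continuous in $t$. So (1) holds on $\A_0$, and hence on $\A$.

For (3), let $p_s$ be the projection onto the span of the words beginning with the letter $s$. By \eqref{eq:pit}, $(1-p_s)\pi_t(s)(1-p_{s^{-1}})=tp$. Therefore $\pi_t(s)-tp=p_sx_s+y_sp_{s^{-1}}$ for some contractions $x_s,y_s$. As the $p_s$ are mutually orthogonal, summing over the $2m$ letters $b_j^{\pm1}$ with $0\leq j<m$ gives
\[
\Big\|\frac1{2m}\sum_su_se\otimes(\pi_t(s)-tp)\Big\|\leq\frac2{\sqrt{2m}}.
\]
Now let $m\to\infty$ and use Proposition~\ref{prop:graphs}(3).
\end{proof}

\begin{cor}\label{cor:vanish}
If every $t\in[0,1]$ is admissible, then $K_0(\G)\to K_0(\A)$ is zero.
\end{cor}

\begin{proof}
The restrictions $\Pi_t|_\G$ form a homotopy of $*$-homomorphisms $\G\to\A\otimes\KK$ from zero to $T\mapsto T\otimes p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

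We construct one voltage space for each half of the theorem, and then place both inside a sequence of expanders.

\subsection{Hypercubes and the kernel}

Let $\Lambda_n:=\{\pm1\}^2$, and let $\mu_n$ make the two coordinates independent with means $1/2$ and $1/3$. Let $\Xi_n$ consist of the first coordinate, so that $t=1/2$ is admissible. Denote the voltage space by $X'$.

The spectrum of $H_n$ lies in $\{0\}\cup\{2^{-i}3^{-j}:i,j\geq0\}$, whose non-zero points are isolated. For $r>0$, let $P_n^r$ be the spectral projection of $H_n$ at $r$. Then
\[
\bP^r:=[V_nP_n^rV_n^*]=\chi_{\{r\}}(\bH)\in\A.
\]
Here $P_n^1$ projects onto the constants. Each of $P_n^{1/2}$ and $P_n^{1/3}$ projects onto the span of $N_n$ coordinate functions of the hypercube $M_n=\{\pm1\}^{2N_n}$.

\begin{prop}\label{prop:kernel}
For $X'$ and every $\H_0$, the class $z:=[\bP^{1/2}]-[\bP^{1/3}]$ is a persistent element of $\ker\bar\iota_*$.
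\end{prop}

\begin{proof}
Use the uniform probability measure on $M_n$ to compute $L^q$-norms. A linear combination $f$ of coordinates satisfies Khintchine's inequality $\|f\|_4\leq3^{1/4}\|f\|_2$. By duality and H\"older's inequality, for $r\in\{1/2,1/3\}$ and $\|\phi\|_2\leq1$,
\[
\|P_n^r\phi\|_2^2\leq\sqrt3\,\|\phi\|_{4/3}^2\leq\sqrt3\,\|\phi\|_1.
\]
Let $w_n$ be any partial isometry from $P_n^{1/2}$ to $P_n^{1/3}$. For $\|\phi\|_2,\|\psi\|_2\leq1$ we get
\[
|\langle w_n\phi,\psi\rangle|^2\leq3\|\phi\|_1\|\psi\|_1=3\langle P_n^1|\phi|,|\psi|\rangle.
\]
Lemma~\ref{lem:dom} with $K_n=P_n^1$ shows that $[V_nw_nV_n^*]\in\A_q$. Hence $\bar\iota_*(z)=0$.

By Proposition~\ref{prop:twist}(1), the pair $(\Pi_{1/2},\Pi_0)$ is a quasi-homomorphism from $\A$ to $\A\otimes\KK$. It induces an endomorphism $\kappa$ of $K_0(\A)$, which sends the class of a projection $Q$ to the difference class $[\Pi_{1/2}(Q)]-[\Pi_0(Q)]$ (see \cite{Cun87}). By Proposition~\ref{prop:twist}(3), $\Pi_0(\bP^r)=0$ and $\Pi_{1/2}(\bP^r)=\bP^{2r}\otimes p$. Since $\bP^{2/3}=0$, we obtain $\kappa(z)=[\bP^1]$, whose rank is $(1,1,\ldots)$. So $z$ has infinite order. The same argument applies to every infinite subsequence.
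\end{proof}

\subsection{Dirac operators and the cokernel}

For even $N$, regard the flat torus $\TT:=\RR^N/\sqrt N\ZZ^N$ as a product of $N/2$ two-tori of area $N$. On each factor take a line bundle of degree one with constant curvature, of size $2\pi/N$. Let $S=S^+\oplus S^-$ be the spinor bundle twisted by the product of these line bundles, with connection $\nabla$ and Dirac operator $D$. Let $\Delta\geq0$ be the scalar Laplacian.

We use three standard facts. The index theorem gives $\operatorname{ind}D^+=\pm1$, the sign depending on conventions. The Lichnerowicz formula gives $D^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is parallel and $\|\mathcal R\|\leq\frac N2\cdot\frac{2\pi}N=\pi$. Finally, the diamagnetic inequality $|e^{-s\nabla^*\nabla}\phi|\leq e^{-s\Delta}|\phi|$ (see \cite{HSU80}) gives
\begin{equation}\label{eq:diamag}
|e^{-sD^2}\phi|\leq e^{\pi s}e^{-s\Delta}|\phi|\quad\text{for }s>0\text{ and }\phi\in L^2(S).
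\end{equation}

The point of the next estimate is that its constant does not depend on $N$.

\begin{prop}\label{prop:Dirac}
Let $T$ be $e^{-D^2}$ or $De^{-D^2}$. For $\phi,\psi$ in the unit ball of $L^2(S)$,
\[
|\langle T\phi,\psi\rangle|^2\leq121e^\pi\langle e^{-\Delta}|\phi|,|\psi|\rangle.
\]
\end{prop}

\begin{proof}
The sections $v:=e^{-D^2/2}\phi$ and $w:=e^{-D^2/2}\psi$ are smooth. We have $\|v\|,\|Dv\|\leq1$, hence $\|\nabla v\|^2\leq1+\pi$, and likewise for $w$. By \eqref{eq:diamag},
\[
\delta:=\int_\TT|v||w|\leq e^\pi\langle e^{-\Delta}|\phi|,|\psi|\rangle.
\]
As $|\langle v,w\rangle|^2\leq\delta^2\leq\delta$, it remains to prove that $|\langle Dv,w\rangle|\leq11\sqrt\delta$.

We use a cut-off built from $v$ and $w$ themselves. For $\varepsilon>0$ put
\[
x:=|v|,\qquad y:=(|w|^2+\varepsilon)^{1/2},\qquad\rho:=(x^2+y^2)^{1/2},\qquad\eta:=x^2/\rho^2.
\]
The function $\eta$ is smooth, and $[D,\eta]$ is Clifford multiplication by $d\eta$, of pointwise norm $|d\eta|$. Since $D$ is symmetric,
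\[
\langle Dv,w\rangle=\langle Dv,\eta w\rangle+\langle(1-\eta)v,Dw\rangle-\langle v,[D,\eta]w\rangle.
\]
Both $|\eta w|$ and $|(1-\eta)v|$ are at most $xy/\rho\leq\sqrt{xy}$. From $|d(x^2)|\leq2x|\nabla v|$ and $|d(y^2)|\leq2y|\nabla w|$ we get $|d\eta|\leq2(|\nabla v|+|\nabla w|)/\rho$, and so
\[
|v||w||d\eta|\leq2\sqrt{xy}\,(|\nabla v|+|\nabla w|).
\]
The Cauchy--Schwarz inequality now gives
\[
|\langle Dv,w\rangle|\leq\big(2+4\sqrt{1+\pi}\big)\Big(\int_\TT xy\Big)^{1/2}\leq11\Big(\int_\TT xy\Big)^{1/2}.
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

Next we discretise. Take $N=N_n$, write $D_n$ for the Dirac operator, and divide $\TT$ into $L^N$ equal cubes. Let $\Lambda_n:=\ZZ/L$, and let $W_n:\ell^2(M_n)\to L^2(\TT)$ send each basis vector to the normalised characteristic function of its cube. The operator $e^{-\Delta}$ is a tensor power of a self-adjoint translation-invariant Markov operator on the circle. Hence
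\[
H_n:=W_n^*e^{-\Delta}W_n
\]
is convolution by $\mu_n^{\otimes N}$ for a symmetric probability measure $\mu_n$ on $\Lambda_n$.

As $L\to\infty$ with $n$ fixed, $W_nW_n^*\to1$ strongly, and for the character $\xi(k)=\exp(2\pi i\ell k/L)$ we have $t_\xi\to\exp(-4\pi^2\ell^2/N)$. For $\ell=0,1,2,\ldots$ these limits decrease from $1$ to $0$ in steps of at most $2\pi/\sqrt N\leq1/n$. So for large $L$ we can choose $\Xi_n$ such that each of $\frac1n,\frac2n,\ldots,1$ is within $2/n$ of some $t_\xi$ with $\xi\in\Xi_n$.

Let $\H_0$ be infinite-dimensional. Using measurable unitary trivialisations of $S^\pm$, embed $L^2(S^+)\oplus L^2(S^-)$ in $L^2(\TT;\H_0\oplus\H_0)$, preserving pointwise norms. For $f\in C_0(\RR)$ extend the compact operator $f(D_n)$ by zero, and let $W_n$ act on vector-valued functions. Proposition~\ref{prop:Dirac} remains true on the larger space. By compactness, we may also take $L$ so large that
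\begin{equation}\label{eq:fine}
\|(1-W_nW_n^*)e^{-D_n^2}\|\leq1/n.
\end{equation}
Let $X''$ be the voltage space for these data. Every $t\in[0,1]$ is admissible for it.

\begin{prop}\label{prop:cokernel}
For $X''$ and infinite-dimensional $\H_0$, the cokernel of $\bar\iota_*$ has a persistent element.
\end{prop}

\begin{proof}
The functions $f\in C_0(\RR)$ with $\|(1-W_nW_n^*)f(D_n)\|\to0$ form a closed ideal, which is all of $C_0(\RR)$ by \eqref{eq:fine}. Therefore
\[
\Phi:C_0(\RR)\longrightarrow\M_2(\Q),\qquad\Phi(f):=[V_nW_n^*f(D_n)W_nV_n^*]
\]
is a $*$-homomorphism. Since $|W_n\phi|=W_n|\phi|$, Proposition~\ref{prop:Dirac} and Lemma~\ref{lem:dom} with $K_n=H_n$ show that $\Phi(e^{-x^2})$ and $\Phi(xe^{-x^2})$ lie in $\M_2(\G_q)$. These two functions generate $C_0(\RR)$, so $\Phi$ takes values in $\M_2(\G_q)$.

Let $e_-:=\operatorname{diag}(0,1)$ and $\epsilon:=\operatorname{diag}(1,-1)$, and put $B_n:=(D_n+\epsilon)(1+D_n^2)^{-1}$, extended by zero. On $L^2(S)$ the operator $e_-+B_n$ is the projection onto the graph of $D_n^+$, and on the complement it is $e_-$. Thus $[e_-+B_n]-[e_-]=\operatorname{ind}D_n^+$ in $K_0(\KK)=\ZZ$. Now set
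\[
\mathbf B:=[V_nW_n^*B_nW_nV_n^*]=\Phi\Big(\frac x{1+x^2}\Big)+\epsilon\,\Phi\Big(\frac1{1+x^2}\Big)\in\M_2(\G_q).
\]
The isometries $V_n,W_n$ intertwine $e_-$, and $B_n$ differs by $o(1)$ from its compression to the range of $W_n$. Hence $e_-+\mathbf B$ is a projection, and $[e_-+\mathbf B]-[e_-]\in K_0(\G_q)$ has rank $(\operatorname{ind}D_n^+)_n=(\pm1)_n$. Let $z$ be the image of this class in $K_0(\A_q)$.

Suppose that $kz=\bar\iota_*(y)$ with $k\neq0$. Since $z$ vanishes in $K_0(\A_q/\G_q)$, Proposition~\ref{prop:quotient} shows that $y$ vanishes in $K_0(\A/\G)$. So $y$ comes from $K_0(\G)$, and $y=0$ by Corollary~\ref{cor:vanish}. This contradicts $\rank(kz)\neq0$. The same argument applies to every infinite subsequence.
\end{proof}

\subsection{Passing to expanders}

\begin{lem}\label{lem:retract}
Every finite connected $4$-regular graph $Y$ is a subgraph of a finite graph $\widehat Y$ which has valency at most $10$, the same girth as $Y$, and Cheeger constant bounded below by a positive absolute constant, and which admits a $1$-Lipschitz retraction onto $Y$.
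\end{lem}

\begin{proof}
Put $\ell:=2\diam Y+1\geq\girth(Y)$. By \cite{LPS88}, there is a $6$-regular Ramanujan graph $G$ with girth above $\ell$ which contains $|Y|$ vertices at mutual distance above $\ell$. Identify these vertices with those of $Y$, and add the edges of $Y$ to obtain $\widehat Y$. Adding edges does not decrease the Cheeger constant. A cycle in $\widehat Y$ lies in $Y$, lies in $G$, or contains a path in $G$ between distinct vertices of $Y$. This gives the girth.

Fix $y_0\in Y$ and, for each $y\in Y$, a geodesic in $Y$ from $y$ to $y_0$. Send a vertex at $G$-distance $i\leq d_Y(y,y_0)$ from $y$ to the point $i$ steps along this geodesic. Send all remaining vertices to $y_0$. This is the required retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the connected components of $X'$ and $X''$ as $Y_1,Y_2,\ldots$, and let $Y$ and $X$ be the coarse disjoint unions of the $Y_k$ and of the $\widehat Y_k$. The $\widehat Y_k$ are expanders with large girth.

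First let $\H_0$ be infinite-dimensional. The algebras $\A$ and $\A_q$ of $Y$ are the direct sums of those of $X'$ and $X''$. By Propositions~\ref{prop:kernel} and \ref{prop:cokernel} and Lemma~\ref{lem:reduce}, the kernel and cokernel of $\bar\iota_*$ for $Y$ contain free abelian groups of rank $2^{\aleph_0}$.

Let $r:X\to Y$ be the blockwise retraction. Choose isometries $s_x$ of $\H_0$, $x\in X$, with orthogonal ranges, and define an isometry $U$ by $U(\delta_x\otimes\zeta):=\delta_{r(x)}\otimes s_x\zeta$. Since $\chi_AU=U\chi_{r^{-1}(A)}$, conjugation by $U$ maps the algebras $\A,\A_q$ of $X$ to those of $Y$. Its composition with the map induced by $Y\subseteq X$ is conjugation by an isometry of propagation zero. This isometry is a multiplier of both algebras, so it acts trivially on $K$-theory. Hence the kernel and cokernel of $\bar\iota_*$ for $Y$ are direct summands of those for $X$. We pass from $\bar\iota_*$ to $\iota_*$ as in Lemma~\ref{lem:reduce}.

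For finite-dimensional $\H_0$, matrix stability reduces us to $\H_0=\CC$. The kernel classes $z_I$ of Proposition~\ref{prop:kernel} are defined with this coefficient. They remain independent on $X$, because their images for infinite-dimensional coefficients are independent. The assertion on the cokernel is a case of Theorem~\ref{thm:uniform}, which is proved in the next section.
\end{proof}

\begin{cor}\label{cor:K1}
For $X$ as in Theorem~\ref{thm:main}, the map $K_1(C^*(X\times\ZZ))\to K_1(C^*_q(X\times\ZZ))$ is neither injective nor surjective.
\end{cor}

\begin{proof}
We run the argument of \cite{HRY93} with $C$ standing for either $C^*$ or $C^*_q$. Let $I_+$, $I_-$ and $I_0$ be the closures of the unions over $m$ of $C(X\times[-m,\infty))$, $C(X\times(-\infty,m])$ and $C(X\times[-m,m])$. By quasi-locality these are ideals in $C(X\times\ZZ)$, with $I_++I_-=C(X\times\ZZ)$ and $I_+\cap I_-=I_0$. The sum of all translates of an operator along a half-line, placed in orthogonal copies of $\H_0$, is locally compact and has the same propagation or quasi-locality bounds. This Eilenberg swindle gives $K_*(I_\pm)=0$. Also $I_0\cong C(X)\otimes\KK$. The Mayer--Vietoris sequence therefore gives isomorphisms $K_1(C(X\times\ZZ))\cong K_0(C(X))$ compatible with $\iota_*$.
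\end{proof}

\section{The uniform case without girth}\label{sec:uniform}

In this section $\H_0=\CC$, the $X_n$ are asymptotic expanders, $d_n:=|X_n|$ and $\varepsilon:=1/20$. We show that two projections of approximately finite propagation have almost the same rank if they are equivalent on large balls through a quasi-local operator. The algebra $\L$ in the proof plays the role of the von Neumann algebra of the local limit of the spaces, as in \cite{EL10}.

\begin{lem}\label{lem:rank}
For each $j\in\NN$ there is $S_j>0$ such that the following holds for all $n$. Let $p,q\in\M_j(\B(\ell^2(X_n)))$ be projections, each within $\varepsilon$ of an operator of propagation at most $j$. Let $v$ be an $(\varepsilon,j)$-quasi-local contraction in the same algebra, with
\[
\|\chi_B(v^*v-p)\chi_B\|\leq\varepsilon\quad\text{and}\quad\|\chi_B(vv^*-q)\chi_B\|\leq\varepsilon
\]
for every ball $B$ of radius $S_j$ in $X_n$. Then $|\rank p-\rank q|<d_n/j$.
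\end{lem}

\begin{proof}
Otherwise, for each radius $i\in\NN$ there is a counterexample $(n_i,p_i,q_i,v_i)$. Let $(\mathcal M,\tau)$ be a tracial ultraproduct of the algebras $\M_j(\B(\ell^2(X_{n_i})))$ with their normalised traces, and let $p,q,v\in\mathcal M$ be the resulting elements. Then $|\tau(p)-\tau(q)|\geq j^{-2}$.

Let $\L_0\subseteq\mathcal M$ be the $*$-algebra of elements represented by bounded sequences with uniformly bounded propagation. Let $\L$ be its weak closure, $E:\mathcal M\to\L$ the trace-preserving conditional expectation, and $w:=E(v)$. Since $p$ is within $\varepsilon$ of $\L$, we have $\|E(p)-p\|\leq2\varepsilon$.

Take $\xi,\eta\in\L_0$ with propagation at most $S$. The columns of $\xi_i$ and $\eta_i$ at a point $y$ are supported in $B(y,S)$. Summing over columns for $i\geq S$ gives $|\tau(\eta^*(v^*v-p)\xi)|\leq\varepsilon\|\xi\|_2\|\eta\|_2$. Hence $\|E(v^*v)-E(p)\|\leq\varepsilon$.

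Next, delete the entries of $v_i\xi_i$ at the pairs $(x,y)$ with $d(x,y)>S+j$. By bounded geometry, what remains defines an element of $\L_0$. By quasi-locality, applied to each column, the deleted part has $2$-norm at most $\varepsilon\|\xi_i\|_2$. Since $w\xi=E(v\xi)$ is the orthogonal projection of $v\xi$ onto $L^2(\L)$, we get $\|(v-w)\xi\|_2\leq\varepsilon\|\xi\|_2$ for all $\xi\in\L_0$. This means that
\[
0\leq E(v^*v)-w^*w=E\big((v-w)^*(v-w)\big)\leq\varepsilon^2.
\]

Altogether $\|w^*w-p\|\leq3\varepsilon+\varepsilon^2<1/4$. So the projection $\chi_{(1/2,\infty)}(w^*w)$ is within $1/2$ of $p$, and has trace $\tau(p)$. In the same way, $\chi_{(1/2,\infty)}(ww^*)$ has trace $\tau(q)$. The polar decomposition of $w$ shows that these two projections are equivalent. Hence $\tau(p)=\tau(q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Choose integers $j_n\to\infty$ so slowly that the balls of radius $S_{j_n}$ in $X_n$ have size $o(d_n)$, uniformly in their centres. Put $r_n:=\lceil d_n/j_n\rceil$. By \cite[Proposition 6.3]{LZZ26}, which refines \cite[Lemma 4]{Oza25}, there are an absolute constant $C$ and projections $Q_n$ of rank $r_n$ on $\ell^2(X_n)$ such that
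\[
\|Q_n\chi_F\|\leq C\sqrt{\frac{r_n}{d_n}+\frac{|F|}{d_n}\log\frac{ed_n}{|F|}}\quad\text{for all non-empty }F\subseteq X_n.
\]
Thus $Q:=[Q_n]\in\J$, and $Q\in\A_q$ by Lemma~\ref{lem:J}. By Lemma~\ref{lem:reduce}, it suffices to show that $[Q]$ is persistent in the cokernel of $\bar\iota_*$.

Restrict to any infinite set of indices, and suppose that $m[Q]$ lies in the image of $\bar\iota_*$ for some $m\geq1$. After stabilising, there are projections $p,q\in\M_k(\A)$ and $v\in\M_k(\A_q)$ with $v^*v=p$ and $vv^*=q+Q'$. Here $Q'$ consists of $m$ copies of $Q$, in a corner orthogonal to that containing $q$. Lift $p,q$ to sequences of projections and $v$ to a sequence of contractions. Then
\[
\|v_n^*v_n-p_n\|\to0\quad\text{and}\quad\|v_nv_n^*-q_n-Q_n'\|\to0,
\]
so $\rank p_n-\rank q_n=mr_n\geq d_n/j_n$ for large $n$.

On the other hand, $\|Q_n'\chi_B\|\to0$ uniformly over the balls $B$ of radius $S_{j_n}$. As $j_n\to\infty$, the operators $p_n,q_n,v_n$, padded with zeros, satisfy all the hypotheses of Lemma~\ref{lem:rank} with $j=j_n$ for large $n$. This gives $\rank p_n-\rank q_n<d_n/j_n$, a contradiction.
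\end{proof}

\section{A sufficient condition for surjectivity}\label{sec:surj}

In this section $\H_0$ is infinite-dimensional. We consider the following condition on a sequence of graphs.
\begin{itemize}
\item[(S)] For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, each $F\subseteq X_n$ with $|F|\leq\delta|X_n|$ spans at most $(1+\varepsilon)|F|$ edges.
\end{itemize}

\begin{lem}\label{lem:GJ}
For a sequence of expander graphs with large girth satisfying \textup{(S)}, we have $\G_q=\J$.
\end{lem}

\begin{proof}
Let $F_n\subseteq X_n$ with $|F_n|=o(|X_n|)$. We claim that the subspace $F:=\bigsqcup_nF_n$ has Property A. Choose $R_n\to\infty$ so slowly that the $R_n$-neighbourhood $F_n'$ of $F_n$ in $X_n$ still has size $o(|X_n|)$. Sets smaller than the girth span forests. Together with (S), this gives $\varepsilon_n\to0$ such that every non-empty $A\subseteq F_n'$ spans at most $(1+\varepsilon_n)(|A|-1)$ edges.

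By Edmonds' theorem \cite{Edm71}, the convex hull of the indicator functions of forests consists of the non-negative edge weights with total at most $|A|-1$ inside each non-empty vertex set $A$. So there is a random spanning forest of $F_n'$ containing each edge with probability $1/(1+\varepsilon_n)$. Root its trees, fix $L\in\NN$, and delete the edges whose depth lies in a uniformly random residue class modulo $L$. The remaining components have diameter at most $2L$. Two points of $F_n$ at distance $R\leq R_n$ lie in different components with probability at most $R(\varepsilon_n+1/L)$.

The probability of lying in the same component is a positive-definite kernel of propagation at most $2L$. Use these kernels for large $n$, and the constant kernel $1$ on the union of the finitely many other blocks. This gives positive-definite kernels of finite propagation on $F$ which are as close to $1$ as we wish on any given entourage, and proves the claim.

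Now let $T$ be a block-diagonal ghost in $C^*_q(X)$. Then $\chi_FT^*T\chi_F$ is a ghost in $C^*_q(F)$. Under Property A we have $C^*_q(F)=C^*(F)$ by \cite{SZ20}, and its ghosts are compact by \cite[Proposition 11.43]{Roe03}. Hence $\|T_n\chi_{F_n}\|\to0$, and the same holds for $T^*$. So $\G_q\subseteq\J$, and Lemma~\ref{lem:J} gives the converse.
\end{proof}

\begin{prop}\label{prop:surj}
For a sequence of expander graphs with large girth satisfying \textup{(S)}, the map $\iota_*:K_0(C^*(X))\to K_0(C^*_q(X))$ is surjective.
\end{prop}

\begin{proof}
Let $U_n$ be an isometry of $\ell^2(X_n;\H_0)$ onto its subspace of constant functions, and write $U=(U_n)_n$. Since $\|\chi_FU_n\|^2=|F|/|X_n|$, the elements $UT$, $TU^*$ and $UTU^*$ lie in $\J$ whenever $T$ does. Conjugation by the column $(\cos\theta,\ U\sin\theta)^{\mathrm t}$, for $0\leq\theta\leq\pi/2$, is therefore a homotopy of $*$-homomorphisms $\J\to\M_2(\J)$. It shows that $T\mapsto UTU^*$ induces the identity on $K_0(\J)$. But $UTU^*$ has the form $[P_n\otimes k_n]$, with $P_n$ the averaging projection and $k_n$ compact, and this lies in $\A$ by the spectral gap. By Lemma~\ref{lem:GJ}, the image of $K_0(\G_q)$ in $K_0(\A_q)$ is thus contained in the image of $\bar\iota_*$.

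Finn-Sell and Wright \cite{FW14} proved that, for graphs with bounded valency and large girth, the boundary coarse assembly map is an isomorphism onto $K_*(\A/\G)$. This map factors through the $K$-theory of the maximal boundary crossed product, and hence through $K_*(\A)$. So $K_0(\A)\to K_0(\A/\G)$ is surjective. By Proposition~\ref{prop:quotient}, any class in $K_0(\A_q)$ then differs from a class in the image of $\bar\iota_*$ by one coming from $K_0(\G_q)$. Hence $\bar\iota_*$ is surjective, and so is $\iota_*$ by Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
A uniformly random $20$-regular graph on $d$ vertices has each of the following properties with probability tending to one as $d\to\infty$.
\begin{enumerate}
\item Its second eigenvalue is below $9$ \cite{Fri08}, so its edge Cheeger constant exceeds $5$.
\item For given $\varepsilon>0$ and a suitable $\delta=\delta(\varepsilon)>0$, each set $F$ with $|F|\leq\delta d$ has at least $(18-2\varepsilon)|F|$ outgoing edges \cite[Theorem 4.16]{HLW06}, and so spans at most $(1+\varepsilon)|F|$ edges.
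\item Each ball of radius $r:=\lfloor\frac15\log_{19}d\rfloor$ contains at most one cycle \cite[Lemma 2.1]{LS10}.
\end{enumerate}
A diagonal choice gives a sequence of graphs satisfying (1), (3) and (S). By (3), the cycles of length at most $r$ are vertex-disjoint. Delete one edge from each of them. Every vertex loses at most one edge, so the Cheeger constant still exceeds $4$. Condition (S) is preserved, and the girth is now greater than $r$. Proposition~\ref{prop:surj} applies to the resulting sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCZ23} H.~Bao, X.~Chen and J.~Zhang. Strongly quasi-local algebras and their $K$-theories. \emph{J. Noncommut. Geom.}, 17:241--285, 2023.

\bibitem{BL06} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26:495--519, 2006.

\bibitem{Cun83} J.~Cuntz. $K$-theoretic amenability for discrete groups. \emph{J. Reine Angew. Math.}, 344:180--195, 1983.

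\bibitem{Cun87} J.~Cuntz. A new look at $KK$-theory. \emph{$K$-Theory}, 1:31--51, 1987.

\bibitem{DJPP13} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette. Functional limit theorems for random regular graphs. \emph{Probab. Theory Related Fields}, 156:921--975, 2013.

\bibitem{Edm71} J.~Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming}, 1:127--136, 1971.

\bibitem{EL10} G.~Elek and G.~Lippner. Sofic equivalence relations. \emph{J. Funct. Anal.}, 258:1692--1708, 2010.

\bibitem{Eng14} A.~Engel. \emph{Indices of pseudodifferential operators on open manifolds}. PhD thesis, Universit\"at Augsburg, 2014.

\bibitem{FW14} M.~Finn-Sell and N.~Wright. Spaces of graphs, boundary groupoids and the coarse Baum--Connes conjecture. \emph{Adv. Math.}, 259:306--338, 2014.

\bibitem{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

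\bibitem{FLZ26} B.~Fu, K.~Li and J.~Zhang. Quasi-locality and weak containment for Roe algebras. arXiv:2611.21255, 2026.

\bibitem{Haa79} U.~Haagerup. An example of a nonnuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{HSU80} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock. Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds. \emph{J. Differential Geom.}, 15:27--37, 1980.

\bibitem{HRY93} N.~Higson, J.~Roe and G.~Yu. A coarse Mayer--Vietoris principle. \emph{Math. Proc. Cambridge Philos. Soc.}, 114:85--97, 1993.

\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.

\bibitem{JV84} P.~Julg and A.~Valette. $K$-theoretic amenability for $\mathrm{SL}_2(\mathbb Q_p)$, and the action on the associated tree. \emph{J. Funct. Anal.}, 58:194--215, 1984.

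\bibitem{LNSZ21} K.~Li, P.~Nowak, J.~\v{S}pakula and J.~Zhang. Quasi-local algebras and asymptotic expanders. \emph{Groups Geom. Dyn.}, 15:655--682, 2021.

\bibitem{LZZ26} K.~Li, J.~Zhang and J.~Zhu. $K$-theoretic comparison of Roe and quasi-local algebras via projections. arXiv:2608.22439, 2026.

\bibitem{LZZ26b} K.~Li, J.~Zhang and J.~Zhu. Characterisations for coarse embeddability via quasi-locality and Schur multipliers. arXiv:2610.21632, 2026.

\bibitem{LS10} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.}, 153:475--510, 2010.

\bibitem{LPS88} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8:261--277, 1988.

\bibitem{Nis26} H.~Nishikawa. Embeddings of matrix algebras into the universal Roe algebra. arXiv:2610.05410, 2026.

\bibitem{Oza25} N.~Ozawa. Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras. \emph{J. Eur. Math. Soc.}, published online, 2025.

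\bibitem{PS86} T.~Pytlik and R.~Szwarc. An analytic family of uniformly bounded representations of free groups. \emph{Acta Math.}, 157:287--309, 1986.

\bibitem{Roe88} J.~Roe. An index theorem on open manifolds. I. \emph{J. Differential Geom.}, 27:87--113, 1988.

\bibitem{Roe03} J.~Roe. \emph{Lectures on coarse geometry}. University Lecture Series 31, American Mathematical Society, 2003.

\bibitem{SZ20} J.~\v{S}pakula and J.~Zhang. Quasi-locality and Property A. \emph{J. Funct. Anal.}, 278:108299, 2020.

\bibitem{WY12} R.~Willett and G.~Yu. Higher index theory for certain expanders and Gromov monster groups, I. \emph{Adv. Math.}, 229:1380--1416, 2012.

\bibitem{Xie26} Y.~Xie. What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics. arXiv:2610.17090, 2026.

\end{thebibliography}

\end{document}
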